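\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.6cm]{geometry}

\title{A short proof of spectral averaging\\ for Jacobi matrices with matrix entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Tr}{\mbox{\rm Tr}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\one}{{\bf 1}}
\newcommand{\nul}{{\bf 0}}
\newcommand{\im}{\Im m\,}
\newcommand{\oz}{{\overline{z}}}

\begin{document}

\maketitle

\begin{abstract}
Sadel and Schulz-Baldes computed the Haar average over boundary conditions of
the Green matrix of a block Jacobi matrix. Their formulas are derived here from
linear algebra and the fact that a rotation invariant analytic function is
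constant. Their other averaging theorems also receive short proofs, the one on
coupling constants under a weaker hypothesis.
\end{abstract}

\section{Introduction}

When the boundary condition of a finite Jacobi matrix is averaged, its spectral
measure acquires a density which can be read off from the transfer matrix. In
the limit of infinite length this yields Carmona's formula \cite{CL,dRMS}. For
$L\times L$ matrix entries the boundary conditions are labelled by the unitary
group U$(L)$. Following Carmona and Lacroix \cite{CL}, who worked with symmetric
unitaries, Sadel and Schulz-Baldes \cite[Theorem~2]{SS} evaluated the average
over the whole group. This is their main result, and it is
Theorem~\ref{theo-main} below. Their proof combines Hua's Cauchy formula for the
matrix ball \cite{Hua}, a reflection symmetry of the Cayley transform of the
Haar measure, matrix Weyl theory \cite{SB}, and the symplectic relations
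between the blocks of the transfer matrix.

\vspace{.2cm}

The proof given here needs none of these four tools. One multiplies the unitary
by a number $w$ in the unit disc. The averaged resolvent is then analytic in $w$
and depends only on $|w|$, so it can be evaluated at $w=0$. There the boundary
condition is $\imath\,\one$ and the resolvent exists at every real energy. Its
imaginary part can be factorized in two ways, and the parallelogram law gives
the density. The complete argument consists of Proposition~\ref{prop-green},
Lemma~\ref{lem-av} and the three paragraphs following that lemma.

\vspace{.2cm}

The idea that analyticity replaces a random parameter by a complex constant is
old. It underlies Lloyd's model \cite{Llo} and the treatment of random
scattering matrices in \cite{MPS,Bro}. Martin \cite{Mar} obtained a Haar
averaging identity for unitary perturbations of contractions from Weyl's
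integration formula, and Liaw and Treil \cite{LT} averaged finite rank
perturbations along lines by residues. Closest to this note are the works of
Sadel \cite{Sad} and of Berm\'udez-C\'ardenas, Sadel and Taarabt \cite{BST},
which prove Carmona's formula for much more general operators. In \cite{BST} the
boundary condition is diagonal with independent Cauchy entries. These are
integrated one at a time, and the density is computed from boundary resolvent
data away from a finite set of energies. For $L>1$ that distribution is not the
Haar measure. Lemma~\ref{lem-av} treats both in the same single step, and no
energies have to be excluded.

\vspace{.2cm}

The rest of the note is not needed for Theorem~\ref{theo-main}. It recovers
Carmona's formula (Theorem~\ref{theo-carmona}), the average over the left
boundary condition (Theorem~\ref{theo-left}) and the average over a coupling
constant (Theorem~\ref{theo-coupling}). In the last of these, the $2L$
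eigenvalue crossings required in \cite{SS} are reduced to $L+1$.

\section{Setup and preliminaries}

\noindent {\bf Notations:} For a square matrix $K$ we write
$\im K=\frac{1}{2\imath}(K-K^*)$ and $|K|^2=K^*K$. If
$\im K\leq-\epsilon\,\one$ with $\epsilon>0$, then
$\epsilon\|\phi\|^2\leq|\langle\phi,K\phi\rangle|$ for all $\phi$. Hence
\begin{equation}
\label{eq-bound}
\im K\,\leq\,-\epsilon\,\one
\qquad\Longrightarrow\qquad
K\mbox{ is invertible and }\;\|K^{-1}\|\,\leq\,\epsilon^{-1}\;.
\end{equation}

\subsection{The finite matrix and its Green matrices}

Let $V_1,\ldots,V_N$ be self-adjoint and $T_2,\ldots,T_N$ invertible complex
$L\times L$ matrices, and put $T_1=T_{N+1}=\one$. For any $L\times L$ matrix
$Z$, the Jacobi matrix $H^N_Z$ acts on $(\CC^L)^N$ by
$$
(H^N_Z\phi)_n\;=\;T_{n+1}\phi_{n+1}+V_n\phi_n+T_n^*\phi_{n-1}\;,
\qquad \phi_0=0\;,\quad \phi_{N+1}=-Z\phi_N\;.
$$
If $\pi_n:\CC^L\to(\CC^L)^N$ is the embedding at site $n$ and $H^N=H^N_\nul$,
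then $H^N$ is self-adjoint and $H^N_Z=H^N-\pi_NZ\pi_N^*$. The Green matrices are
$$
G^z_N(Z,n,m)\;=\;\pi_n^*(H^N_Z-z)^{-1}\pi_m\;.
$$
The transfer matrices and the blocks of their product are defined by
$$
\Tt^z_n\;=\;\begin{pmatrix}(z-V_n)T_n^{-1}&-T_n^*\\ T_n^{-1}&\nul\end{pmatrix}\;,
\qquad
\Tt^z_N\cdots\Tt^z_1\;=\;\begin{pmatrix}A^z_N&B^z_N\\ C^z_N&D^z_N\end{pmatrix}\;.
$$
The recursion
\begin{equation}
\label{eq-rec}
T_{n+1}\phi_{n+1}+(V_n-z)\phi_n+T_n^*\phi_{n-1}\;=\;0\;,\qquad n=1,\ldots,N\;,
\end{equation}
says that $\Tt^z_n$ maps $\binom{T_n\phi_n}{\phi_{n-1}}$ to
$\binom{T_{n+1}\phi_{n+1}}{\phi_n}$. Every solution therefore satisfies
\begin{equation}
\label{eq-ends}
\phi_{N+1}\;=\;A^z_N\phi_1+B^z_N\phi_0\;,\qquad
\phi_N\;=\;C^z_N\phi_1+D^z_N\phi_0\;.
\end{equation}
Since the $T_n$ are invertible, a solution of \eqref{eq-rec} that vanishes at
two neighboring sites is zero. The next formulas are known (see \cite{SB}), but
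take only a few lines to prove.

\begin{proposi}
\label{prop-green}
Let $z\in\CC$ and $Z$ be such that $H^N_Z-z$ is invertible. Then
$A^z_N+ZC^z_N$ is invertible and
$$
G^z_N(Z,1,1)\;=\;(A^z_N+ZC^z_N)^{-1}(B^z_N+ZD^z_N)\;,\qquad
G^z_N(Z,1,N)\;=\;-\,(A^z_N+ZC^z_N)^{-1}\;.
$$
\end{proposi}

\noindent {\bf Proof.} For $u,v\in\CC^L$ let
$\phi=(H^N_Z-z)^{-1}(\pi_1u+\pi_Nv)$. Extended by $\phi_0=-u$ and
$\phi_{N+1}=-Z\phi_N-v$, it solves \eqref{eq-rec}. So by \eqref{eq-ends},
$$
-v\;=\;\phi_{N+1}+Z\phi_N\;=\;(A^z_N+ZC^z_N)\,\phi_1-(B^z_N+ZD^z_N)\,u\;.
$$
Now insert $\phi_1=G^z_N(Z,1,1)u+G^z_N(Z,1,N)v$. The choice $u=0$ gives the
invertibility and the second formula, and $v=0$ gives the first.
\hfill $\Box$

\subsection{Unitaries as boundary conditions}

As in \cite{SS}, a self-adjoint $Z$ is labelled by the unitary
$U=(Z+\imath)(Z-\imath)^{-1}$. In other words,
\begin{equation}
\label{eq-cayley}
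Z\;=\;Z(U)\;=\;\imath\,(\one+U^*)(\one-U^*)^{-1}\;.
\end{equation}
Let $dU$ be the Haar probability measure on U$(L)$. The only property used for
Theorem~\ref{theo-main} is its invariance under $U\mapsto e^{\imath\theta}U$.
Each circle $\{e^{\imath\theta}U:\theta\in\RR\}$ contains at most $L$ unitaries
with eigenvalue $1$. By this invariance and Fubini's theorem, $Z(U)$ is thus
defined almost surely. We set
$$
G^z_N(U)\;=\;G^z_N(Z(U),1,1)\;,
$$
which is the matrix called $G^z_N(\one,U)$ in \cite{SS}.

\subsection{Spectral measures and the limit point case}
\label{sec-limit}

This subsection is only used after the proof of Theorem~\ref{theo-main}. The
matrix-valued spectral measure $\rho^N_U$ is defined by
$\int f\,d\rho^N_U=\pi_1^*f(H^N_{Z(U)})\pi_1$, and its Stieltjes transform is
$G^z_N(U)$. A semi-infinite Jacobi matrix $H$ is in the limit point case if it
is essentially self-adjoint on the finitely supported sequences. Its spectral
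measure $\rho$ is then defined in the same way. Fix a self-adjoint $Z$ and
extend the truncations $H^N_Z$ by zero. On each finitely supported sequence they
agree with $H$ for large $N$. Convergence on a common core implies strong
resolvent convergence, and hence strong convergence of bounded continuous
functions of the operators \cite[Theorems VIII.25 and VIII.20]{RS}. Thus
\begin{equation}
\label{eq-weak}
\lim_{N\to\infty}\,\pi_1^*f(H^N_Z)\pi_1\;=\;\int f\,d\rho
\qquad\mbox{for all bounded continuous }f\;.
\end{equation}

\section{Averages over boundary conditions}

\begin{theo}
\label{theo-main}
Let $\im z>0$. Then
\begin{eqnarray}
\label{eq-main1}
\int dU\;G^z_N(U)&=&\left[A^z_N+\imath\,C^z_N\right]^{-1}\left[B^z_N+\imath\,D^z_N\right]\\
\label{eq-main2}
&=&\left[(B^\oz_N)^*+\imath\,(D^\oz_N)^*\right]\left[(A^\oz_N)^*+\imath\,(C^\oz_N)^*\right]^{-1}\;.
\end{eqnarray}
Furthermore, for every $E\in\RR$,
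\begin{equation}
\label{eq-main3}
\lim_{\epsilon\downarrow0}\;\int dU\;\im G^{E+\imath\epsilon}_N(U)
\;=\;\left[(A^E_N)^*A^E_N+(C^E_N)^*C^E_N\right]^{-1}\;.
\end{equation}
\end{theo}

\noindent {\bf Remark 1} The proof applies unchanged to any probability measure
on U$(L)$ that is invariant under $U\mapsto e^{\imath\theta}U$. Examples are the
invariant measure on the symmetric unitaries \cite{CL}, the Haar measure on the
diagonal unitaries (which gives the Cauchy variables of \cite{BST}), and the
uniform measure on a single circle $\{e^{\imath\theta}U_0\}$.

\vspace{.1cm}

\noindent {\bf Remark 2} A self-adjoint left boundary condition $\hat Z$ is
covered as well, since it just changes $V_1$ to $V_1-\hat Z$.

\vspace{.2cm}

The averaging itself does not involve the Jacobi structure.

\begin{lemma}
\label{lem-av}
Let $K$ be an $m\times m$ matrix with $\im K<0$ and $P$ an $m\times L$ matrix.
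Then
$$
\int dU\;\bigl(K-P\,Z(U)\,P^*\bigr)^{-1}\;=\;(K-\imath\,PP^*)^{-1}\;.
$$
\end{lemma}

\noindent {\bf Proof.} For $|w|<1$ put
$Z_w(U)=\imath\,(\one+wU^*)(\one-wU^*)^{-1}$. Diagonalizing $U$ shows that
$\im Z_w(U)\geq0$. By \eqref{eq-bound}, the integrand in
$$
h(w)\;=\;\int dU\;\bigl(K-P\,Z_w(U)\,P^*\bigr)^{-1}
$$
exists and is bounded uniformly in $w$ and $U$. Hence $h$ is analytic in the
unit disc. The substitution $U\mapsto e^{\imath\theta}U$ gives
$h(e^{\imath\theta}w)=h(w)$. An analytic function which is constant on a circle
is constant, so $h(w)=h(0)=(K-\imath\,PP^*)^{-1}$. Now let $w\uparrow1$ and use
dominated convergence.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-main}. Apply Lemma~\ref{lem-av} with
$K=H^N-z$ and $P=\pi_N$. Since $(H^N_\imath-z)^*=H^N_{-\imath}-\oz$, where
$\pm\imath$ stands for $Z=\pm\imath\,\one$, it gives
\begin{equation}
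\label{eq-absorb}
\int dU\;G^z_N(U)\;=\;G^z_N(\imath,1,1)\;=\;G^\oz_N(-\imath,1,1)^*\;.
\end{equation}
By Proposition~\ref{prop-green}, these two expressions are \eqref{eq-main1} and
\eqref{eq-main2}.

\vspace{.1cm}

Next let $E\in\RR$. If $(H^N_\imath-E)\phi=0$, then
$0=\im\langle\phi,(H^N_\imath-E)\phi\rangle=-\|\phi_N\|^2$. So $\phi_N=0$ and
$\phi_{N+1}=-\imath\phi_N=0$, which forces $\phi=0$. Hence
$R=(H^N_\imath-E)^{-1}$ exists. By \eqref{eq-absorb} and continuity of the
inverse, the limit in \eqref{eq-main3} is $\pi_1^*(\im R)\pi_1$.

\vspace{.1cm}

Multiply $(R^*)^{-1}-R^{-1}=2\imath\,\pi_N\pi_N^*$ by $R$ on one side and by
$R^*$ on the other. The two possible orders give
$$
\im R\;=\;R\,\pi_N\pi_N^*\,R^*\;=\;R^*\,\pi_N\pi_N^*\,R\;.
$$
Write $A=A^E_N$ and $C=C^E_N$. Proposition~\ref{prop-green} with $Z=\pm\imath$
shows $\pi_1^*R\pi_N=-(A+\imath C)^{-1}$ and
$\pi_1^*R^*\pi_N=-(A-\imath C)^{-1}$. Therefore
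$$
\bigl[\pi_1^*(\im R)\pi_1\bigr]^{-1}\;=\;|A+\imath C|^2\;=\;|A-\imath C|^2\;.
$$
The mean of the last two expressions is $A^*A+C^*C$, which proves
\eqref{eq-main3}.
\hfill $\Box$

\vspace{.2cm}

The function $z\mapsto G^z_N(\imath,1,1)$ is the Stieltjes transform of
$\rho^N=\int dU\,\rho^N_U$, and it was just seen to be continuous up to the real
axis. Stieltjes inversion thus gives the averaged spectral measure.

\begin{coro}
\label{coro-density}
The measure $\rho^N$ is absolutely continuous, with density
$\frac{1}{\pi}\bigl[\,|A^E_N|^2+|C^E_N|^2\,\bigr]^{-1}$.
\end{coro}

Integrating \eqref{eq-weak} over $U$, by dominated convergence, now yields
Carmona's formula.

\begin{theo}
\label{theo-carmona}
If $H$ is in the limit point case and $f$ is bounded and continuous, then
$$
\int f\,d\rho\;=\;\lim_{N\to\infty}\;\int\frac{dE}{\pi}\;f(E)\,
\bigl[\,|A^E_N|^2+|C^E_N|^2\,\bigr]^{-1}\;.
$$
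Consequently the same holds if $f$ is the indicator function of an interval
whose endpoints are not atoms of $\rho$.
\end{theo}

\noindent {\bf Remark 3} The arXiv version of \cite{SS} omits the factor
$1/\pi$. It also states the formula for all intervals, with half weight for
atoms at the endpoints, and this can fail. Take $L=1$, $T_n=1$, $V_1=2$ and
$V_n=0$ for $n\geq2$. Then $\rho$ lives on $[-2,2]\cup\{\frac52\}$ and gives
mass $\frac34$ to $\frac52$. For $E=y+y^{-1}$ with $y>1$, one has
$A^E_N=C^E_{N+1}$ and $C^E_N=\alpha y^{N-1}+(1-\alpha)y^{1-N}$, where
$\alpha=(y-2)/(y-y^{-1})$. In the variable $s$ defined by
$E=\frac52+\frac98\,4^{1-N}s$, the density of $\rho^N$ therefore tends pointwise
to $\frac{9}{8\pi}\,(5s^2+4s+\frac54)^{-1}$. This Lorentzian has mass $\frac34$
and center $-\frac25$. By Fatou's lemma,
$\liminf_N\rho^N([\frac94,\frac52])>\frac38$.

\vspace{.2cm}

Lemma~\ref{lem-av} also takes care of the left boundary condition. Following
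\cite{SS}, label it by $\hat U=(\one+\imath\hat Z)(\one-\imath\hat Z)^{-1}$, so
that $\hat Z=Z(-\hat U^*)$ and $\hat Z+\imath=2\imath\,(\hat U+\one)^{-1}$. Let
$\rho^N_{\hat U,U}$ be the spectral measure of $H^N_{Z(U)}-\pi_1\hat Z\pi_1^*$,
and let $d\hat U$ be the Haar measure.

\begin{theo}
\label{theo-left}
For each fixed right boundary condition $U$, and hence also on average over $U$,
$$
4\int d\hat U\;(\hat U+\one)^{-1}\,\rho^N_{\hat U,U}(dE)\,(\hat U^*+\one)^{-1}
\;=\;\one\;\frac{dE}{\pi}\;.
$$
\end{theo}

This is \cite[Theorem~4]{SS}, with the factor $1/\pi$ restored and the printed
$\hat U-\one$ corrected to $\hat U+\one$.

\vspace{.2cm}

\noindent {\bf Proof.} Let $\im z>0$. As $\im G^z_N(U)>0$, the matrix
$K=G^z_N(U)^{-1}$ exists and $\im K<0$. By the resolvent identity, the Stieltjes
transform of $\rho^N_{\hat U,U}$ is $(K-\hat Z)^{-1}$. Writing
$\hat Z\pm\imath=(K\pm\imath)-(K-\hat Z)$, one finds
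$$
(\hat Z+\imath)(K-\hat Z)^{-1}(\hat Z-\imath)
\;=\;(K+\imath)(K-\hat Z)^{-1}(K-\imath)-K-\hat Z\;.
$$
Take the imaginary part, which removes the last term, and then average. Since
$-\hat U^*$ is Haar distributed, Lemma~\ref{lem-av} with $P=\one$ replaces
$(K-\hat Z)^{-1}$ on the r.h.s.\ by $(K-\imath)^{-1}$. The result is
$\im(K+\imath-K)=\one$. So both positive measures in the theorem integrate
$\im(E-z)^{-1}$ to $\one$ for every $z$. A positive measure is determined by its
Poisson integral, hence they coincide.
\hfill $\Box$

\section{Averages over a coupling constant}

Let $H$ be in the limit point case and put $H(\mu)=H+\mu W$, where
$W=\sum_{n=1}^N\pi_nW_n\pi_n^*$ with $W_n\geq0$. Denote by $H^M(\mu)$ the
restriction to the first $M$ sites, and by $\rho(\mu)$ and $\rho^M(\mu)$ the
spectral measures of $H(\mu)$ and $H^M(\mu)$. For $I=[\mu_0,\mu_1]$ set
$\overline{\rho}=\int_Id\mu\,\Tr\,\rho(\mu)$. The ordered eigenvalues
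$E^M_j(\mu)$ of $H^M(\mu)$ are non-decreasing in $\mu$. We say that $E^M_j$
passes $E$ if $E^M_j(\mu_0)<E<E^M_j(\mu_1)$.

\begin{theo}
\label{theo-coupling}
Assume that $W_n>0$ and $W_{n+1}>0$ for some $n<N$, and that at least $L+1$
eigenvalues of $H^N(\mu)$ pass $E$. Then, near $E$, the measure
$\overline{\rho}$ has a density bounded above and below by positive constants.
\end{theo}

As $L+1\leq 2L$, this contains \cite[Theorem~5]{SS}. In place of oscillation
theory and the Maslov index, the proof uses the finite-dimensional case of the
Birman--Solomyak formula \cite{BS}, which is \eqref{eq-BS} below.

\vspace{.2cm}

\noindent {\bf Proof.} Choose a compact interval $J$ around $E$ such that the
same $L+1$ eigenvalues pass every point of $J$. Let $f\geq0$ be continuous and
supported in $J$, and let $M>N$.

\vspace{.1cm}

An eigenvector $\phi$ of $H^M(\mu)$ with eigenvalue $x$ is generated from
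$\phi_0=0$ and $\phi_1$ by the recursion. Hence
$\langle\phi,W\phi\rangle=\phi_1^*\,Q(x,\mu)\,\phi_1$ with a continuous matrix
function $Q$ that does not depend on $M$. A non-zero solution cannot vanish at
both $n$ and $n+1$, so $Q>0$. Thus $c_1\leq Q\leq c_2$ on $J\times I$ for some
$c_1,c_2>0$. Summing over an orthonormal eigenbasis with weights $f(x)$ gives
\begin{equation}
\label{eq-compare}
c_1\,\Tr\int f\,d\rho^M(\mu)\;\leq\;\Tr\bigl(Wf(H^M(\mu))\bigr)
\;\leq\;c_2\,\Tr\int f\,d\rho^M(\mu)\;.
\end{equation}
If $F'=f$, the middle term equals $\partial_\mu\Tr\,F(H^M(\mu))$ by first order
perturbation theory. Therefore
\begin{equation}
\label{eq-BS}
\int_Id\mu\;\Tr\bigl(Wf(H^M(\mu))\bigr)
\;=\;\sum_j\int_{E^M_j(\mu_0)}^{E^M_j(\mu_1)}dx\,f(x)
\;=\;\int dx\,f(x)\,\xi_M(x)\;.
\end{equation}
Here $\xi_M(x)=\nu(H^M(\mu_0)-x)-\nu(H^M(\mu_1)-x)$, where $\nu$ counts negative
eigenvalues.

\vspace{.1cm}

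By the min-max principle, $\xi_M\leq\mbox{rank}(W)\leq NL$. For a lower bound,
let $H'$ be the restriction of $H$ to the sites $N+1,\ldots,M$, and let $x\in J$
not be an eigenvalue of $H'$. Taking the Schur complement, Sylvester's law of
inertia gives
$$
\nu(H^M(\mu)-x)\;=\;\nu(H'-x)\,+\,\nu(H^N(\mu)-x-\Sigma)\;,
$$
where $\Sigma$ is self-adjoint, supported on site $N$, and independent of $\mu$.
If it has $p$ positive and $q$ negative eigenvalues, then $p+q\leq L$, and
subtracting it raises $\nu$ by at most $p$ and lowers $\nu$ by at most $q$.
Hence $\xi_M(x)\geq\xi_N(x)-L\geq1$. With \eqref{eq-compare} and \eqref{eq-BS}
this shows
$$
\frac{1}{c_2}\int dx\,f(x)\;\leq\;\int_Id\mu\;\Tr\int f\,d\rho^M(\mu)
\;\leq\;\frac{NL}{c_1}\int dx\,f(x)\;.
$$
As $M\to\infty$, the middle term tends to $\int f\,d\overline{\rho}$ by
\eqref{eq-weak} and dominated convergence. Since $f$ was arbitrary, the claim
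follows.
\hfill $\Box$

\begin{thebibliography}{dRMS}

\bibitem[BST]{BST} B. Berm\'udez-C\'ardenas, C. Sadel, A. Taarabt, {\sl
Multiplicity criteria for the absolutely continuous spectrum of finite hopping
Hermitian operators}, arXiv:2611.24407 (2026).

\bibitem[BS]{BS} M. Sh. Birman, M. Z. Solomyak, {\sl Remarks on the spectral
shift function}, J. Soviet Math. {\bf 3}, 408--419 (1975).

\bibitem[Bro]{Bro} P. W. Brouwer, {\sl Generalized circular ensemble of
scattering matrices for a chaotic cavity with nonideal leads}, Phys. Rev. B
{\bf 51}, 16878 (1995).

\bibitem[CL]{CL} R. Carmona, J. Lacroix, {\sl Spectral Theory of Random
Schr\"odinger Operators}, (Birkh\"auser, Boston, 1990).

\bibitem[dRMS]{dRMS} R. del Rio, C. Martinez, H. Schulz-Baldes, {\sl Spectral
averaging techniques for Jacobi matrices}, J. Math. Phys. {\bf 49}, 023507
(2008).

\bibitem[Hua]{Hua} L. K. Hua, {\sl Harmonic Analysis of Functions of Several
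Complex Variables in the Classical Domains}, (AMS, Providence, 1963).

\bibitem[LT]{LT} C. Liaw, S. Treil, {\sl Matrix measures and finite rank
perturbations of self-adjoint operators}, arXiv:1806.08856 (2018).

\bibitem[Llo]{Llo} P. Lloyd, {\sl Exactly solvable model of electronic states in
a three-dimensional disordered Hamiltonian: non-existence of localized states},
J. Phys. C {\bf 2}, 1717 (1969).

\bibitem[Mar]{Mar} R. T. W. Martin, {\sl Unitary perturbations of compressed
$n$-dimensional shifts}, arXiv:1107.3439 (2011).

\bibitem[MPS]{MPS} P. A. Mello, P. Pereyra, T. H. Seligman, {\sl Information
theory and statistical nuclear reactions I}, Ann. Phys. {\bf 161}, 254--275
(1985).

\bibitem[RS]{RS} M. Reed, B. Simon, {\sl Methods of Modern Mathematical Physics
I}, (Academic Press, New York, 1980).

\bibitem[Sad]{Sad} C. Sadel, {\sl Transfer matrices for discrete Hermitian
operators and absolutely continuous spectrum}, arXiv:1903.10114 (2019).

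\bibitem[SS]{SS} C. Sadel, H. Schulz-Baldes, {\sl Spectral averaging techniques
for Jacobi matrices with matrix entries}, arXiv:0902.1937 (2009).

\bibitem[SB]{SB} H. Schulz-Baldes, {\sl Geometry of Weyl theory for Jacobi
matrices with matrix entries}, J. Anal. Math. {\bf 110}, 129--165 (2010).

\end{thebibliography}

\end{document}
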